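\documentclass[aps,pra,nofootinbib,preprint,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\newcommand{\ve}{\varepsilon}
\newcommand{\pT}{\partial_T}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tg}{\tilde{\gamma}}

\title{Nonlinear stability of the viscous accelerating universe with a logarithmic equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bulk viscous fluid with a logarithmic equation of state (EoS) can carry a homogeneous and isotropic universe from deceleration to acceleration without a cosmological constant. We determine when this evolution survives small perturbations with no symmetry, in the full nonlinear Einstein equations with causal viscosity. For a general EoS we prove, under explicit conditions on the background, that the perturbed universe is future geodesically complete, becomes locally isotropic, and makes the same transition along every flow line. We then treat the exact logarithmic EoS, with arbitrary parameters and density-dependent transport coefficients. Accelerating solutions whose density tends to zero are always stable. Those approaching de Sitter space are stable if and only if the viscosity exceeds an explicit threshold.
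\end{abstract}
\maketitle

\section{Introduction}

Why the cosmic expansion turned from deceleration to acceleration is still unknown. One family of explanations replaces the cosmological constant by a dark fluid with a nonlinear EoS and a bulk viscosity; cf. the review \cite{1}. Logarithmic equations of state were proposed in Refs.~\cite{2,3} and combined with viscosity in Ref.~\cite{4}. Brevik, Makarenko and Timoshkin \cite{5} considered the pressure
\begin{equation}
p=b\rho+A\left(\frac{\rho}{\rho_*}\right)^{-l}\ln\frac{\rho}{\rho_*}+B\rho^\alpha \label{eos}
\end{equation}
with a viscosity $3\gamma H$, where $H$ is the Hubble parameter, and found a transition to acceleration in a flat Friedmann-Robertson-Walker (FRW) universe. Their solution is for $b=l=-1$, $\alpha=1/2$, and amounts to replacing $\rho\ln(\rho/\rho_*)$ by $\rho-\rho_*$. Later work has dealt with singularities \cite{6} and observational tests \cite{7} of logarithmic fluids, and with the phase space of viscous models \cite{8,9}. These studies concern the homogeneous dynamics.

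Such a solution can describe a real universe only if it withstands inhomogeneities. To pose this question one has to replace the Eckart law of viscosity, which is acausal and unstable \cite{10}, by a relaxation law of Israel-Stewart type \cite{11,12}. The resulting equations are known to be causal and locally well posed \cite{13,14}, although smooth flows can break down in finite time \cite{15}. Inhomogeneous viscous cosmologies have been examined in linear theory \cite{16} and at leading order in a gradient expansion \cite{17}. Global nonlinear stability has been proved for scalar fields \cite{18}, for perfect fluids with a cosmological constant \cite{19,20,21,22}, for Chaplygin fluids \cite{23}, and recently for the decelerating polytropic universe \cite{24}. We know of no such theorem for a self-gravitating viscous fluid. The perfect fluid theorems cannot be borrowed: in the stable logarithmic models found below, the total pressure, read as a function of $\rho$, has a negative squared sound speed at late times.

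Here we will prove a global stability theorem for viscous accelerating universes, allowing for density perturbations, vorticity and gravitational waves (Result 1 in Sec.~\ref{general}). We will then apply it to the EoS (\ref{eos}), keeping the exact logarithm and all the parameters, and obtain a necessary and sufficient condition for stability (Result 2 in Sec.~\ref{log}).

\section{Inhomogeneous late-time universe with viscosity, from a general equation of state}
\label{general}

We start from an expanding flat FRW solution with scale factor $a(t)$, $a(0)=1$, and $H=\dot a/a$. Other background quantities carry a bar. With $k^2=8\pi G$, the Friedmann equation reads $3H=\Theta(\bar\rho)$, where $\Theta(\rho)=k\sqrt{3\rho}$. A viscous pressure depending on $H$ and $\rho$ can therefore be written as $-W(\rho)$. Let $p(\rho)$ and $W(\rho)$ be smooth for $\rho>0$, and put
\begin{equation}
F=\rho+p-W,\qquad \Gamma=F/\rho .
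\end{equation}
The conservation law and the deceleration parameter are then
\begin{equation}
\dot{\bar\rho}=-3HF(\bar\rho),\qquad \bar q=\tfrac32\bar\Gamma-1. \label{back}
\end{equation}
The sign of $F$ cannot change along a solution. We take $F>0$, as is the case for every universe that has a decelerating stage. The density then decreases from $\rho_0=\bar\rho(0)$ towards $\rho_\infty$, which is the nearest zero of $F$ below $\rho_0$, or $0$ if there is none. We work on $I=(\rho_\infty,\rho_1]$, with $\rho_1$ slightly above $\rho_0$. A prime always denotes $d/d\rho$.

\subsection{Causal viscosity with a prescribed background}

Without symmetry, the equations are
\begin{equation}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=k^2(h\,u_\mu u_\nu+Pg_{\mu\nu}),\qquad
\tau\,u(\Pi)+\Pi=-\zeta\theta . \label{EIS}
\end{equation}
Here $\Pi$ is the viscous pressure, $P=p+\Pi$, $h=\rho+P$, $\theta=\nabla_\mu u^\mu$ and $u(\cdot)=u^\mu\partial_\mu(\cdot)$. In this section the relaxation time $\tau>0$ and the viscosity $\zeta$ are smooth functions of $\rho$ and $\Pi$. This includes the truncated Israel-Stewart law, and also the full one with a barotropic temperature. We require that the background, with $\Pi=-W(\bar\rho)$, solve (\ref{EIS}) exactly for $\bar\rho\in I$. Coefficients with this property are constructed in Sec.~\ref{log}.

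Since $h\to0$ at late times, we use the variables
\begin{equation}
s=\int_{\rho_0}^{\rho}\frac{d\rho}{F},\qquad z=\frac{\Pi+W}{F},\qquad\text{so that}\quad h=F(1+z).
\end{equation}
Energy conservation gives $u(\rho)=-h\theta$. Thus $u(z)$ is an affine function of $\theta$, and by our requirement it vanishes for $z=0$, $\theta=\Theta$. Consequently
\begin{equation}
u(s)=-(1+z)\theta,\qquad u(z)=-D\,(\theta-\Theta)-\Theta\,r\,z, \label{sz}
\end{equation}
with smooth functions $D(s,z)$ and $r(s,z)$. From $P=F(1+z)-\rho$ we get
\begin{equation}
\frac{dP}{h}=\Big(F'-\frac1{1+z}\Big)ds+\frac{dz}{1+z},\qquad
\frac{u(P)}{h}=-c_z^2\theta+J, \label{P}
\end{equation}
where
\begin{equation}
c_z^2=p'+\frac{\zeta}{\tau h}=F'(1+z)-1+\frac{D}{1+z},\qquad J=\Theta\,\frac{D-rz}{1+z}. \label{speed}
\end{equation}
The quantity $c_z$ is the signal speed, and the theory is causal when $0<c_z^2<1$ \cite{13}. We write $c$ and $r_0$ for the values of $c_z$ and $r$ at $z=0$.

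Call a function of $(s,z)$ \emph{regular} if it and each of its derivatives are bounded for $\rho\in I$ and $z$ in a fixed neighborhood of zero. We make two assumptions.

(A1) The functions $\Gamma$, $F'$, $D$, $r$ are regular, and $c^2$ stays in a compact subinterval of $(0,1)$.

(A2) As $\rho\to\rho_\infty$,
\begin{equation}
\limsup\Gamma<\tfrac23,\qquad \limsup F'<\tfrac43,\qquad \liminf r_0>0. \label{A2}
\end{equation}

The first inequality says that the background ends in acceleration. The other two will control the velocity and the viscous pressure. As time variable we use $T=\ln a$, so that $\bar s=-3T$. Because $\Gamma$ and $F'$ are bounded, $s\to-\infty$ as $\rho\to\rho_\infty$, and $T$ covers $[0,\infty)$. So does $t=\int dT/H$, since $H$ decreases.

Let space be a three-torus of any fixed size. We write the perturbed fields as
\begin{equation}
g=-N^2dt^2+\chi_{ij}(a\,dx^i+\beta^idt)(a\,dx^j+\beta^jdt),\quad N=e^\phi,\quad u_i=av_i,\quad s=\bar s+y. \label{metric}
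\end{equation}
Let $K^i{}_j$ be the extrinsic curvature of the slices, with trace $K$ ($K=3H$ on the background) and trace-free part $H\Sigma^i{}_j$. The local deceleration parameter is $q=-1-3u(\theta)/\theta^2$.

By \emph{data of size $\ve$} we mean smooth initial data that satisfy the Einstein constraints and differ from those of the background by at most $\ve$, in the Sobolev norm $H^{m+1}$ for the spatial metric and $H^m$ for $K_{ij},\rho,\Pi,u_i$. There are many such data. The spatial metric, $K_{ij}$ and $\Pi$ can be perturbed freely, and the constraints then determine $\rho$ and $u_i$ pointwise, because their Jacobian with respect to these variables is proportional to ${\rm diag}(1,h,h,h)$ on the background.

We call the background \emph{stable} if there are $m$ and $C,\kappa>0$ such that, for all sufficiently small $\ve$, all data of size $\ve$ have a smooth development (\ref{metric}) for $t\ge0$ which is future causally geodesically complete, has $h>0$ and $0<c_z^2<1$, and satisfies
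\begin{gather}
|\rho/\bar\rho-1|+|\phi|+|\beta|+|\chi_{ij}-\delta_{ij}|+|q-\bar q|\le C\ve, \label{S1}\\
|v|+|\Sigma|+|z|+|\theta/\Theta(\rho)-1|+\big|q+1-\tfrac32\Gamma(\rho)\big|\le C\ve\,a^{-\kappa/2}. \label{S2}
\end{gather}
By (\ref{S2}), every comoving observer eventually finds the Friedmann equation and the law $\Pi=-W(\rho)$ to hold locally, with arbitrary accuracy.

We will first obtain a crude bound that lets high derivatives grow exponentially, at a rate independent of their order. We then estimate the fields pointwise, with spatial gradients as errors, and join the two bounds by interpolation. This strategy is taken from work on Big Bang formation \cite{25}.

\subsection{Field equations in a damped wave gauge}

We impose the coordinate conditions
\begin{equation}
\Box_g x^\mu=f^\mu,\qquad f^0=-\frac{H(3+8\phi)}{N^2},\qquad f^i=0, \label{gauge}
\end{equation}
with $x^0=t$. They hold on the background; similar damped gauges were used in Refs.~\cite{18,26}. The Ricci tensor has the form
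\[
R_{\mu\nu}=-\tfrac12g^{\lambda\eta}\partial_\lambda\partial_\eta g_{\mu\nu}-g_{\lambda(\mu}\partial_{\nu)}\Box_gx^\lambda+Q_{\mu\nu}(g,\partial g),
\]
with $Q$ quadratic in $\partial g$. The reduced equations are obtained by putting $f^\lambda$ in place of $\Box_gx^\lambda$. Initially we set $\phi=\beta^i=0$ and fix their time derivatives by (\ref{gauge}). For a solution of the reduced and fluid equations, the Bianchi identity gives a linear homogeneous wave system for $\Box_gx^\mu-f^\mu$, whose data vanish by the constraints. Hence (\ref{EIS}) and (\ref{gauge}) hold as long as the solution exists \cite{27}.

Let $\sigma=1/(aH)$ be the comoving Hubble radius. Then
\begin{equation}
\pT\ln H=-\tfrac32\bar\Gamma,\qquad \pT\ln\sigma=\bar q, \label{sigma}
\end{equation}
and $\sigma$ is bounded by (A2). Let $\hat g_{\mu\nu}$ be the metric components in the coframe $(dt,a\,dx^i)$; on the background they equal the Minkowski components $\eta_{\mu\nu}$. The unknown is
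\begin{equation}
U=(\hat g-\eta,\;G_0,\;G_i,\;y,\;z,\;v_i),\qquad G_0=\pT\hat g,\quad G_i=\sigma\partial_i\hat g .
\end{equation}

Every lower spatial index carries a factor $a$ and every upper one a factor $a^{-1}$, while $\partial_t=H\pT$ and $\partial_i=aH\,\sigma\partial_i$. We divide the reduced equations by $H^2$ and by the powers of $a$ belonging to the free indices. By (\ref{sigma}), the coefficients of the geometric terms then depend on $T$ only through $\bar\Gamma$. The matter term becomes
\begin{equation}
3\frac{\rho}{\bar\rho}\Big[\hat g_{\mu\nu}+\Gamma(1+z)\big(\hat u_\mu\hat u_\nu-\tfrac12\hat g_{\mu\nu}\big)\Big],\qquad
\frac{\rho}{\bar\rho}=\Big(\frac{\Theta}{3H}\Big)^2=\exp\int_{\bar s}^{\bar s+y}\Gamma\,ds, \label{ratio}
\end{equation}
where the rescaled velocity $\hat u$ is a smooth function of $\hat g$ and $v$. The metric equations thus take the symmetric hyperbolic form
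\begin{gather*}
\pT\hat g=G_0,\qquad \hat g^{ij}(\pT G_j-\sigma\partial_jG_0)=\bar q\,\hat g^{ij}G_j,\\
-\hat g^{00}\pT G_0-2\hat g^{0i}\sigma\partial_iG_0-\hat g^{ij}\sigma\partial_iG_j=\hat Q(T,U).
\end{gather*}

The fluid equations are equivalent to
\begin{equation}
\frac{u(P)}{c_z^2h}+\theta=\frac{J}{c_z^2},\quad
u^\nu\nabla_\nu u_\mu+\frac{\partial_\mu P+u_\mu u(P)}{h}=0,\quad
\frac{u(s)}{1+z}-\frac{u(P)}{c_z^2h}=-\frac{J}{c_z^2}. \label{fluid}
\end{equation}
For a variation of $(s,z,v)$ at fixed metric we have $u_\mu\delta u^\mu=0$. Put $\omega=\delta P/h$ and $\tilde\omega=\delta s/(1+z)-\omega/c_z^2$. By (\ref{P}), the map $(\delta s,\delta z)\mapsto(\omega,\tilde\omega)$ and its inverse have regular coefficients. Multiply the three equations (\ref{fluid}) by $\omega$, $\delta u^\mu$ and $\tilde\omega$, and add. The coefficient of the $\partial_\mu$ derivative of the fluid variables is the bilinear form
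\begin{equation}
u^\mu\big(c_z^{-2}\omega_1\omega_2+\tilde\omega_1\tilde\omega_2+\delta_1u^\nu\,\delta_2u_\nu\big)+\omega_1\,\delta_2u^\mu+\omega_2\,\delta_1u^\mu .
\end{equation}
It is symmetric, and for $\mu=0$ and small $U$ it is uniformly positive. This does not require $p'>0$, and it does not degenerate as $h\to0$. The remaining terms, divided by $H$, are functions of $T$ and $U$.

Altogether we have a system
\begin{equation}
\pT U+\sigma\,\mathcal B^i(T,U)\partial_iU=\mathcal R(T,U),\qquad \mathcal R(T,0)=0, \label{system}
\end{equation}
with a symmetric, uniformly positive matrix $\mathcal S(T,U)$ for which $\mathcal S\mathcal B^i$ is symmetric. By (A1) and (\ref{ratio}), each of $\mathcal S,\mathcal B^i,\mathcal R$ and each of their derivatives is bounded for $T\ge0$ and $|U|\le\delta_0$, with a fixed small $\delta_0$. For smooth data such a system has a unique smooth local solution, which continues as long as $|U|$ stays below $\delta_0$ and $\|U\|_{C^1}$ stays bounded (Ref.~\cite{28}, Ch.~16).

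Let $\partial$ denote spatial derivatives, and consider a time interval on which
\begin{equation}
\|U\|_\infty+\cE\le\delta<\delta_0,\qquad\text{where}\quad \cE=\sigma\|\partial U\|_\infty . \label{boot}
\end{equation}
The energy $E_m=\sum_{|\mathbf n|\le m}\int\partial^{\mathbf n}U\cdot\mathcal S\,\partial^{\mathbf n}U\,d^3x$ is equivalent to $\|U\|_{H^m}^2$, with constants independent of $m$. Integration by parts gives
\begin{align*}
\pT E_m=\sum_{|\mathbf n|\le m}\int\partial^{\mathbf n}U\cdot\Big\{&\big[\pT\mathcal S+\sigma\partial_i(\mathcal S\mathcal B^i)\big]\partial^{\mathbf n}U\\
&+2\mathcal S\,\partial^{\mathbf n}\mathcal R-2\sigma\mathcal S\,[\partial^{\mathbf n},\mathcal B^i]\partial_iU\Big\}d^3x ,
\end{align*}
where the derivatives of the coefficients are total derivatives. The first square bracket is bounded independently of $m$, by (\ref{system}) and (\ref{boot}). The part of $\mathcal R$ linear in $U$ commutes with $\partial^{\mathbf n}$, so it also contributes a constant independent of $m$. The Moser inequalities (Ref.~\cite{28}, Ch.~13) bound the $H^m$ norm of the rest of $\mathcal R$ by $C_m\|U\|_\infty\|U\|_{H^m}$, and the $L^2$ norm of the commutator term by $C_m\cE\|U\|_{H^m}$. Hence $\pT E_m\le(C_0+C_m\delta)E_m$. Taking $\delta\le1/C_m$, we obtain
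\begin{equation}
\|U(T)\|_{H^m}\le Ce^{L(T-T_1)}\|U(T_1)\|_{H^m},\qquad T\ge T_1, \label{high}
\end{equation}
with a rate $L$ that does not depend on $m$.

\subsection{Evolution at a fixed point of space}

We continue to assume (\ref{boot}). All $O$-symbols below are uniform in $T$ and $x$. After rescaling, every term containing a spatial derivative is $O(\cE)$. This includes the terms $\sigma^2\partial^2\hat g=\sigma\partial G_i$. Let $n^\mu$ be the unit normal and $w=-n_\mu u^\mu=(1+\chi^{ij}v_iv_j)^{1/2}$. For a component $X$ of $U$ we have
\begin{equation}
u(X)=H\big[(w/N)\,\pT X+O(\cE)\big]. \label{uX}
\end{equation}

The Hamiltonian constraint reads
\[
\tfrac23(K^2-\Theta^2)=H^2\Sigma^i{}_j\Sigma^j{}_i-{}^{(3)}\!R+2k^2h(w^2-1).
\]
Also $\theta=wK+n(w)+H\,O(\cE)$, where $n(w)=H\,O(|v|)$ because $\pT U$ is bounded. Since $K$ and $\Theta$ are close to $3H$ and $k^2h=O(H^2)$, it follows that
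\begin{equation}
K/\Theta-1=O(|v|+|\Sigma|+\cE),\qquad \psi\equiv\theta/\Theta-1=O(|v|+|\Sigma|+\cE). \label{psi}
\end{equation}

The spatial components of the second equation in (\ref{fluid}) are
\[
u(av_i)=-av_i\,u(P)/h-\partial_iP/h+\tfrac12u^\mu u^\nu\partial_ig_{\mu\nu}.
\]
The last two terms are $aH\,O(\cE)$. By (\ref{P}) and (\ref{speed}), $u(P)/h=3H[1-\bar F'+O(\delta)]$. Therefore
\begin{equation}
\pT v_i=-[4-3\bar F'+O(\delta)]\,v_i+O(\cE). \label{v}
\end{equation}
The $3+1$ evolution equation for the extrinsic curvature is, up to a pure trace,
\[
(\partial_t-\mathcal L_{\beta/a})K^i{}_j=-NKK^i{}_j-N\,{}^{(3)}\!R^i{}_j+{}^{(3)}\nabla^i\partial_jN+Nk^2h\,\chi^{il}v_lv_j .
\]
Its trace-free part gives, with (\ref{sigma}),
\begin{equation}
\pT\Sigma=-[3-\tfrac32\bar\Gamma+O(\delta)]\,\Sigma+O(|v|^2+\cE). \label{Sig}
\end{equation}
From (\ref{sz}), (\ref{uX}) and (\ref{psi}),
\begin{equation}
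\pT z=-[3\bar r_0+O(\delta)]\,z+O(|v|+|\Sigma|+\cE). \label{z}
\end{equation}

Let $\chi=\det\chi_{ij}$. Since $\sqrt{-g}=Na^3\sqrt\chi$, $g^{00}=-N^{-2}$ and $g^{0i}=\beta^i/(aN^2)$, the gauge conditions (\ref{gauge}) become
\begin{equation}
\pT\phi=\pT\ln\sqrt\chi-8\phi+O(\cE),\qquad \pT\beta^i=-(2+8\phi)\beta^i+O(\cE). \label{lapse}
\end{equation}
The definition of $K_{ij}$ gives
\begin{equation}
\pT\ln\sqrt\chi=NK/H-3+O(\cE),\qquad \pT(\chi^{-1/3}\chi_{ij})=O(|\Sigma|+\cE). \label{chi}
\end{equation}

There remain the density and the lapse, which need not decay. By (\ref{ratio}), $\Theta/H=3e^{\lambda y}$, where $2\lambda$ is the mean of $\Gamma$ between $\bar s$ and $\bar s+y$. Thus $\lambda$ is positive and bounded, and for small $\delta$
\[
N\Theta/H-3=3(e^{\phi+\lambda y}-1)=j\,(\phi+\lambda y),\qquad 0<j\le4 .
\]
Put $Z=|v|+|\Sigma|+|z|$. Equations (\ref{sz}), (\ref{psi}), (\ref{lapse}) and (\ref{chi}) yield
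\begin{equation}
\pT y=-j(\phi+\lambda y)+O(Z+\cE),\qquad \pT\phi=j(\phi+\lambda y)-8\phi+O(Z+\cE). \label{yphi}
\end{equation}
In the upper bound for the derivative of $|y|+|\phi|$, the terms $\mp j\lambda|y|$ cancel and leave $(2j-8)|\phi|\le0$. This is the reason for the coefficient 8 in (\ref{gauge}). So, for almost every $T$,
\begin{equation}
\pT(|y|+|\phi|)\le C(Z+\cE),\qquad \pT(y+\ln\sqrt\chi)=O(Z+\cE). \label{neutral}
\end{equation}
No lower bound on $\lambda$ was needed, so power-law and de Sitter backgrounds are covered together. The second relation is the familiar conservation of the curvature perturbation outside the horizon \cite{29}.

Integrating (\ref{neutral}) and the second equation in (\ref{chi}) bounds $y$, $\phi$ and $\chi_{ij}-\delta_{ij}$. Equations (\ref{lapse}) and (\ref{chi}) then bound $G_0$, while $G_i=O(\cE)$. At each point of space we thus have
\begin{equation}
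|U(T)|\le C\Big[|U(T_1)|+(Z+|\beta|+\cE)(T)+\int_{T_1}^T(Z+\cE)\,dT\Big]. \label{low}
\end{equation}

\subsection{Global solution and the transition to acceleration}

By (A2) there are $0<\kappa\le1/2$ and $T_0$ such that
\[
\bar q\le-2\kappa,\qquad 4-3\bar F'\ge3\kappa,\qquad 3\bar r_0\ge3\kappa\qquad\text{for } T\ge T_0 .
\]
Fix an integer $m\ge\max(5,5L/\kappa)$. Next fix $\delta$ so small that the preceding estimates hold, that $0<c_z^2<1$, and that the damping rates of $v,\Sigma,z,\beta$ in (\ref{v})--(\ref{lapse}) are at least $2\kappa$ for $T\ge T_0$. Let $T_1\ge T_0$; until it is fixed below, the constants $C$ do not depend on it.

Suppose that (\ref{boot}) holds on $[T_1,T_2]$, and put
\[
\ve_1=\|U(T_1)\|_{H^m},\qquad \sigma_1=\sigma(T_1),\qquad M=\ve_1+\sup_{[T_1,T_2]}\|U\|_\infty .
\]
Sobolev embedding, interpolation and (\ref{high}) give
\[
\|U\|_{C^3}\le C\|U\|_{H^5}\le C\|U\|_{L^2}^{1-5/m}\|U\|_{H^m}^{5/m}\le CMe^{\kappa(T-T_1)} .
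\]
Since $\sigma\le\sigma_1e^{-2\kappa(T-T_1)}$, the Hubble radius shrinks faster than the gradients can grow:
\begin{equation}
\cE\le\sigma\|U\|_{C^3}\le C\sigma_1Me^{-\kappa(T-T_1)}. \label{E}
\end{equation}
We integrate the equations for $v$, $\Sigma$, $z$ and $\beta$, in this order. Each has a damping rate of at least $2\kappa$ and a source decaying at the rate $\kappa$. Hence
\begin{equation}
Z+|\beta|\le C(\ve_1+\sigma_1M)\,e^{-\kappa(T-T_1)}. \label{Z}
\end{equation}
Inserting (\ref{E}) and (\ref{Z}) into (\ref{low}), we get $M\le C_1(\ve_1+\sigma_1M)$. We now fix $T_1$ so large that $C_1\sigma_1\le1/2$. Then $M\le2C_1\ve_1$, whatever the value of $T_2$.

Data of size $\ve$ have $\|U(0)\|_{H^m}\le C\ve$. On $[0,T_1]$, the estimate (\ref{high}) started at $T=0$ gives $\|U\|_{H^m}\le Ce^{LT_1}\ve$. So on any interval $[0,T_2]$ where (\ref{boot}) holds,
\begin{equation}
\|U\|_\infty\le C\ve,\qquad Z+|\beta|+|\psi|+\sigma\|U\|_{C^3}\le C\ve\,e^{-\kappa T}, \label{final}
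\end{equation}
with $C$ independent of $T_2$. For small $\ve$ this improves (\ref{boot}) to $\delta/2$. By continuity and the continuation criterion, the solution exists and satisfies (\ref{final}) for all $T\ge0$.

Consider next a future-directed causal geodesic with affine parameter $\varsigma$ and tangent $E\,n+X$, where $X$ is tangent to the slices and $|X|_g\le E$. The geodesic equation gives
\[
\frac{dE}{d\varsigma}=-K_{ij}X^iX^j-E\,X^i\partial_i\phi\le CH\cE E^2,\qquad \frac{dT}{d\varsigma}=\frac{HE}{N},
\]
because $K_{ij}$ is positive definite. Thus $d\ln E/dT\le C\cE$, which is integrable, and $E$ is bounded. The slices are compact, so an inextendible geodesic reaches all values of $t$. Its affine length $\int(N/E)\,dt$ is therefore infinite.

We turn to the deceleration parameter. From $\theta=\Theta(1+\psi)$ and $u(\Theta)=-\frac12\Theta\,\Gamma(1+z)\theta$,
\begin{equation}
q=-1+\tfrac32\Gamma(\rho)(1+z)-\frac{3u(\psi)}{\theta(1+\psi)} . \label{q}
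\end{equation}
By (\ref{system}), $\psi$ is a function of $T$, $U$ and $\sigma\partial U$ that has bounded derivatives and vanishes when $U=\sigma\partial U=0$. Differentiating, and using (\ref{system}) and (\ref{final}), we find $|\pT^2\psi|\le C\ve$ and $\sigma|\partial\psi|\le C\ve e^{-\kappa T}$. Taylor's formula on $[T,T+d]$ gives
\[
|\pT\psi|\le\frac2d\sup|\psi|+\frac d2\sup|\pT^2\psi| .
\]
With $d=e^{-\kappa T/2}$, the last term of (\ref{q}) is seen to be $O(\ve e^{-\kappa T/2})$. Since $\Gamma(\rho)-\bar\Gamma=O(|y|)$, this completes the proof of (\ref{S1}) and (\ref{S2}).

Finally, $q<0$ everywhere for $T\ge T_0$ if $\ve$ is small. On $[0,T_0]$, the bound (\ref{final}) makes $q-\bar q$ of order $\ve$ together with its first derivatives. Simple zeros of $\bar q$ therefore persist along each flow line, and no others appear. We have proved the following.

\medskip
\noindent{\bf Result 1.} {\it Under (A1) and (A2), the background is a stable solution of the full equations (\ref{EIS}). If moreover $\bar q(0)\ne0$ and the zeros of $\bar q$ are simple, then along every flow line of a sufficiently small perturbation $q$ changes sign exactly as often as $\bar q$ does, at times shifted by $O(\ve)$, and stays negative afterwards.}

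\section{Logarithmic EoS with causal viscosity}
\label{log}

We now take the pressure (\ref{eos}), with arbitrary real $b,A,B,l,\alpha$, and the background viscosity $3\gamma H$ of Ref.~\cite{5}, with $\gamma>0$. Writing $\tg=3\gamma k^2$ and $A_*=A/\rho_*$, we have $W=\tg\rho$ and
\begin{equation}
\Gamma=1+b-\tg+A_*\left(\frac{\rho}{\rho_*}\right)^{-l-1}\ln\frac{\rho}{\rho_*}+B\rho^{\alpha-1}. \label{Gamma}
\end{equation}

Let $\tau$ and $\zeta$ be positive functions of $\rho$ alone, as is customary. Rewriting an Eckart background as a solution of a causal law is not a new idea; it was done for another model in Ref.~\cite{30}, and a relaxation time fixed by the causality bound was studied in Ref.~\cite{31}. We need all the possible choices. The background solves the relaxation equation in (\ref{EIS}) precisely when $\tau\tg\Theta F-\tg\rho=-\zeta\Theta$, while (\ref{speed}) gives $\zeta=\tau F(c^2-p')$. Solving these two relations, we get
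\begin{equation}
\tau=\frac{\tg}{\Theta\,\Gamma D_0},\qquad \zeta=\gamma\Theta\,\frac{c^2-p'}{D_0},\qquad D_0=c^2-p'+\tg . \label{coeff}
\end{equation}
The signal speed $c(\rho)$ is thus the only freedom, and positivity of the coefficients means $c^2>p'$. The formal limit $c\to\infty$ returns $\tau=0$ and $\zeta=3\gamma H$.

We call $c$ \emph{admissible} if $c^2$ is regular, exceeds $p'$, and stays in a compact subinterval of $(0,1)$. An admissible speed exists if and only if $\sup_Ip'<1$, and it may then be taken constant. Inserting (\ref{coeff}) into (\ref{EIS}) gives
\[
u(Fz)=u(\Pi+\tg\rho)=-D_0F(\theta-\Theta)-(\tg\theta+\tau^{-1})Fz .
\]
Since $u(F)=-F'F(1+z)\theta$, the functions in (\ref{sz}) are
\begin{equation}
D=D_0+\tg z-F'z(1+z),\qquad r=r_0-F'z,\qquad r_0=\tg+\frac{D_0\Gamma}{\tg}-F'. \label{Dr}
\end{equation}
As $p'=F'+\tg-1$, assumption (A1) holds as soon as $\Gamma$ and $F'$ are regular.

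We consider all backgrounds that have $F>0$ and end in acceleration, $\limsup_{\rho\to\rho_\infty}\Gamma<2/3$. There are two cases.

\subsection{Viscous universe with vanishing final density}

Let $\rho_\infty=0$. The function (\ref{Gamma}) is bounded near $\rho=0$, and a pure power cannot cancel the logarithmic term. So $l<-1$ unless $A=0$, and $\alpha\ge1$ unless $B=0$. Then $\Gamma$ and $F'=\Gamma+\rho\Gamma'$ are finite sums of a constant and of terms $\rho^\nu(\ln\rho)^i$ with $\nu>0$ and integer $i\ge0$. Such sums are bounded on $I$ and are mapped to such sums by $d/ds=\Gamma\rho\,d/d\rho$. Hence (A1) holds.

Both $\Gamma$ and $F'$ tend to the same limit $\Gamma_\infty\in[0,2/3)$. Because $D_0>\tg$, we also have $r_0>\tg+\Gamma-F'\to\tg>0$. Thus (A2) holds, and the background is stable for every admissible $c$.

As an example take $b=B=0$, $l=-2$, $A=-\rho_*$, $\tg=2/5$ and $\rho_0=\rho_*/e$. With $x=\rho/\rho_*$,
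\[
\Gamma=\tfrac35-x\ln x,\qquad p'=-x(1+2\ln x)\le2e^{-3/2}<\tfrac12,
\]
so that $c^2=1/2$ is admissible. The parameter $\bar q$ falls from about $0.45$ to $-1/10$, with one simple zero. Both $p$ and $p'$ are positive throughout. This stable transition to acceleration is therefore caused by the viscosity alone.

\subsection{Viscous universe with a de Sitter final state}

Let $\rho_\infty>0$, and write $F'_\infty=F'(\rho_\infty)\ge0$. The functions $\Gamma$ and $F'$ are smooth on $[\rho_\infty,\rho_1]$ and $d/ds=F\,d/d\rho$, so (A1) holds. Further, $\Gamma\to0$ and $r_0\to\tg-F'_\infty$.

Suppose first that $F'_\infty<\tg$. Admissibility gives $F'_\infty+\tg=1+p'(\rho_\infty)<2$, and hence $F'_\infty<1$. All three inequalities (\ref{A2}) hold, and the background is stable. Multiple zeros of $F$ are included.

Suppose instead that $F'_\infty\ge\tg$. We change only the initial viscous pressure, giving $z$ an arbitrarily small positive constant value. The constraints still hold, and the solution is a flat FRW universe with $\theta=\Theta$. In terms of $\xi=-s$, Eqs.~(\ref{sz}) and (\ref{Dr}) give
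\begin{equation}
\frac{d\ln z}{d\xi}=\frac{F'z-r_0}{1+z},\qquad \frac{dt}{d\xi}=\frac1{(1+z)\Theta}, \label{unst}
\end{equation}
where $t$ is now the proper time of the perturbed solution. The first right-hand side is bounded for $z>0$, so $z$ is positive and finite for all $\xi\ge0$. For large $\xi$ we have $F'\ge\tg/2$ and $r_0\le C(\rho-\rho_\infty)$, whence
\[
\frac{d\ln z}{d\xi}\ge\frac{\tg}{2}\,\frac{z}{1+z}-C(\rho-\rho_\infty).
\]
The last term is integrable, because $d\xi=-d\rho/F$ and the zero of $F$ is simple. It follows first that $z$ is bounded away from zero, and then that it grows at least exponentially in $\xi$. By (\ref{unst}), $z\to\infty$ within a finite proper time, and the solution reaches the edge $\rho=\rho_\infty$ of the range in which $\tau$ is positive and finite. The background is not stable.

Evaluating $F'_\infty=\rho_\infty\Gamma'(\rho_\infty)$ from (\ref{Gamma}), we arrive at the following classification.

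\medskip
\noindent{\bf Result 2.} {\it Consider any expanding flat background of the model (\ref{eos}) with viscosity $3\gamma H$ that has $F>0$ and ends in acceleration, and any causal law (\ref{coeff}) with admissible $c$. If $\rho_\infty=0$, the background is stable. If $\rho_\infty>0$, it is stable if and only if}
\begin{equation}
\frac{A}{\rho_*}\left(\frac{\rho_\infty}{\rho_*}\right)^{-l-1}\left[1-(l+1)\ln\frac{\rho_\infty}{\rho_*}\right]+(\alpha-1)B\rho_\infty^{\alpha-1}<3\gamma k^2 . \label{crit}
\end{equation}
{\it The criterion does not depend on $c$. In the stable cases, the transitions between deceleration and acceleration persist as stated in Result 1.}

\subsection{The case $b=l=-1$, $\alpha=1/2$}

For the parameters of Ref.~\cite{5}, the condition (\ref{crit}) becomes
\begin{equation}
\frac{A}{\rho_*}-\frac{B}{2\sqrt{\rho_\infty}}<3\gamma k^2 .
\end{equation}
Let $B=0$ and $A>0$. Then (\ref{back}) reduces to $\pT\bar\Gamma=-3A_*\bar\Gamma$. With $\Gamma_0=\Gamma(\rho_0)$, the exact background is
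\begin{equation}
\bar\rho=\rho_*\exp\left(\frac{\tg+\Gamma_0a^{-3A_*}}{A_*}\right),\qquad \bar q=\tfrac32\Gamma_0a^{-3A_*}-1 .
\end{equation}
If $\Gamma_0>2/3$ there is exactly one transition, at $a^{3A_*}=3\Gamma_0/2$. Since $p'=\Gamma+A_*+\tg-1$, an admissible speed exists when $\Gamma_0+A_*+\tg<2$. The universe is then stable exactly when
\begin{equation}
A<3\gamma k^2\rho_* . \label{simple}
\end{equation}
For instance, $A_*=1/5$, $\tg=2/5$, $\Gamma_0=1$ and $c^2=3/4$ give a stable universe that starts with the dust value $\bar q=1/2$ and approaches de Sitter space.

The transition time of Ref.~\cite{5} was obtained for $A>3\gamma k^2\rho_*$. With the exact logarithm and $B=0$, this whole range is unstable under every admissible law (\ref{coeff}). The stable range (\ref{simple}) is lost when the logarithm is truncated, for then $F=(A_*-\tg)\rho-A$ is negative at all densities.

\section{Conclusions}

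We have shown that the passage of a viscous universe from deceleration to lasting acceleration does not depend on exact homogeneity and isotropy. Under (A1) and (A2) it takes place for an open set of initial data of the nonlinear Einstein equations with causal viscosity and no cosmological constant, and no shock or future singularity forms. For the exact logarithmic EoS with density-dependent coefficients, we found which of the accelerating backgrounds with $F>0$ are stable. In the de Sitter case the viscosity must exceed the threshold (\ref{crit}), a condition that cannot be seen in the first-order equation (\ref{back}).

The results concern a single fluid and small perturbations, whose allowed size depends on the background and on the torus. We have not treated the models of Ref.~\cite{5} in which the pressure depends explicitly on $t$ or $\dot\rho$. If the coefficients depend on $\Pi$, Result 1 still applies, but $r_0$ changes and so does the threshold.

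As is usual for viscous acceleration \cite{12}, the relaxation law has been used as a phenomenological equation far from equilibrium. By (\ref{coeff}), $\tau H$ stays bounded when $\Gamma_\infty>0$ and necessarily diverges on the approach to de Sitter space. A microscopic model of the dark fluid would have to account for this behavior.

\end{document}
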